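\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf Same-time extremes identify causal graphs\\ and causal distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floods and market shocks spread through networks in continuous time, but they are recorded coarsely and at only some of the nodes. We show that the direct causal links can nevertheless be recovered from bivariate extremes, without any time information. For a nonparametric class of stationary excitatory systems with heavy-tailed shocks, $\PP(X_j\le\eps u\mid X_i>u)$ is of exact order $\eps^{1/d(i,j)}$, where $d(i,j)$ is the length of the shortest directed path from $i$ to $j$. The class allows feedback, any number of hidden nodes, dependent shocks and time-varying nonlinear mechanisms. For time averages over a window of any length, the exponent becomes $(1+\alpha)/d(i,j)$, where $\alpha$ is the tail index. Counting pairs of threshold events recovers the edges among $p$ observed nodes at the minimax sample size, which is $\beta^{-1-2\alpha}\log p$ for snapshots and $\beta^{-1-3\alpha}\log p$ for averages, with $\beta$ the minimal edge strength. A signed distance formula holds for almost every linear system with hidden nodes. In fully observed nonlinear systems, we identify the signs and relative sizes of the direct effects of upper and of lower extremes.
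\end{abstract}

\section{Introduction}\label{sec:intro}

To protect a system against extreme events, one needs to know which of its components act directly on which others. Such events cannot be staged, so the answer must come from observational data. These data are usually far coarser than the mechanism. A daily river discharge or a five-minute trading volume summarizes a period in which a shock can cross several links, return through a feedback loop, and pass through components that nobody measures.

Most causal theory for extremes concerns static structural causal models on a directed acyclic graph (DAG). \citet{gnecco} showed that a bivariate tail coefficient detects whether one variable is an ancestor of another in heavy-tailed linear models. This approach now has an inference theory \citep{buecher} and extends to nonlinear homogeneous mechanisms \citep{routhbai,routh}. \citet{krali} recovers a causal order from the angular measure. \citet{engelke} and \citet{bai} formulate structural models for the tail limit itself, and \citet{bodik} study lagged effects in discrete time.

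The bivariate methods among these recover ancestry rather than edges. To separate direct from indirect effects, \citet{jiang} test for zero partial tail-correlation given other variables. They obtain a DAG up to Markov equivalence, provided that there are no hidden common causes and that the structural equations hold at the resolution of the data. Many same-time edges in their river application remain unoriented. They also pose the problem of treating upper and lower extremes together.

A second line of work regards an observation as a draw from the stationary law of a dynamical system \citep{varando}. Identification of a linear drift from the covariance matrix has been studied by \citet{dettling} and, for given graphs with hidden nodes, by \citet{garcez}. \citet{recke} prove generic identifiability up to scale for connected, fully observed, linear non-Gaussian systems with finite higher moments. \citet{schwank} treat nonparametric drifts of diffusions. For subsampled and aggregated linear autoregressions, see \citet{gong15,gong17}.

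We show that, when extremes propagate in continuous time, the bivariate tail contains the whole directed distance between two nodes. Our main result, Theorem~\ref{thm:distance}, is the two-sided bound
\begin{equation}\label{eq:main}
\PP(X_j\le\eps u\mid X_i>u)\asymp\eps^{\kappa/d(i,j)},
\end{equation}
where $\kappa=1$ for snapshots and $\kappa=1+\alpha$ for time averages. Ancestry is the distinction between $d(i,j)<\infty$ and $d(i,j)=\infty$. Formula~\eqref{eq:main} also distinguishes distance one from distance two, even if the intermediate node is hidden, so it identifies and orients every edge between observed nodes. The main assumptions are that edges are excitatory and that each observed node occasionally receives a large shock of its own. To our knowledge, this is the first identification of direct edges from same-time data in a nonparametric dynamical model with hidden nodes and feedback. The bound is non-asymptotic and dimension-free, and it yields the minimax sample size for graph recovery (Theorem~\ref{thm:minimax}). Theorems~\ref{thm:signed} and~\ref{thm:twotail} treat inhibitory edges and both tails.

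Two earlier ideas are close to ours. The short-time behaviour $(e^{tM})_{ji}\approx t^{d(i,j)}$ is well known for heat kernels on graphs \citep{keller,stein}. Our contribution is that it remains visible in a stationary law, where time is not observed. Also, \citet{buck} found that the rate of a minimum-ratio estimator in noisy max-linear DAGs depends on a path length, through the behaviour of the noise at its lower endpoint. No condition of that kind is used here.

Section~\ref{sec:bg} fixes notation, Section~\ref{sec:method} states the results, and Section~\ref{sec:examples} works out three examples. Section~\ref{sec:conclusion} discusses limitations. All proofs are in Appendix~\ref{sec:proofs}.

\section{Background}\label{sec:bg}

\subsection{Graph notation}

Let $\G=(V,E)$ be a finite directed graph without self-loops. Cycles are allowed. We write $k\to v$ for an edge, and $\pa(v)$ for the set of parents of $v$. The \emph{directed distance} $d(i,j)$ is the smallest number of edges in a directed path from $i$ to $j$, with $d(i,i)=0$ and $d(i,j)=\infty$ if there is no such path. A set $O\subset V$ of $p$ nodes is observed, and the other nodes are hidden. Distances are always taken in the full graph. Our target is $E_O=E\cap(O\times O)$.

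A matrix $M$ is \emph{supported on} $\G$ if $M_{vk}=0$ unless $k\to v$ or $k=v$. In that case $(M^n)_{ji}=0$ for $n<d(i,j)$. The matrix is \emph{stable} if all its eigenvalues have negative real part.

\subsection{Regular variation and partial tail-correlation}

A measure $\Pi$ on $\RR^V$ is \emph{regularly varying} with index $\alpha>0$ and limit $\nu\ne0$ if $u^\alpha\int g(x/u)\,\Pi(dx)\to\int g\,d\nu$ as $u\to\infty$, for every bounded continuous $g$ vanishing near the origin. The limit is the image of $\alpha r^{-\alpha-1}dr\,H(dz)$ under $(r,z)\mapsto rz$, for a finite \emph{angular measure} $H$ on the Euclidean unit sphere \citep{resnick}.

For a nonnegative vector with $\alpha=2$, the tail pairwise dependence matrix is $\int zz^\top H(dz)$ \citep{cooley}. The partial tail-correlations used by \citet{jiang} are computed from it as partial correlations are computed from a covariance matrix.

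\section{Methodology}\label{sec:method}

Section~\ref{sec:model} defines the model. Sections~\ref{sec:distance} and~\ref{sec:learning} give the distance formula and the learning procedure. Sections~\ref{sec:signed} and~\ref{sec:twotail} remove the sign restrictions.

\subsection{A dynamic causal model for extremes}\label{sec:model}

Fix $\alpha,a,A>0$ and $\beta\in(0,1]$, and put $\gamma=\min(1,\alpha/2)$.

\begin{definition}[Shock-driven system]\label{def:system}
A shock-driven system on $\G$ is a stationary c\`adl\`ag process $U$ with values in $[0,\infty)^V$ such that
\[
dU_v(t)=b_v(t)\,dt+dZ_v(t),\qquad v\in V.
\]
Here each $Z_v$ is nondecreasing, each $b_v$ is a measurable process, and the following conditions hold.
\begin{itemize}
\item[(A1)] \emph{Excitatory edges.} There is a nonnegative matrix $W=(w_{vk})$ supported on $\G$, with $\sum_k w_{vk}^\gamma\le1$ for all $v$, such that at all times
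\[
\beta\max_{k\in\pa(v)}U_k-U_v-1\ \le\ b_v\ \le\ \sum_k w_{vk}U_k+1.
\]
An empty maximum is zero.
\item[(A2)] \emph{Marginal tails.} $\PP\{U_v(0)>x\}\le Ax^{-\alpha}$ for all $v\in V$ and $x>0$.
\item[(A3)] \emph{Private shocks.} For each $i\in O$, we have $Z_i=J_i+Z_i'$, where $Z_i'$ is nondecreasing and $J_i$ is a compound Poisson process with positive jumps. Its L\'evy measure satisfies $ax^{-\alpha}\le\Pi_i([x,2x])\le Ax^{-\alpha}$ for $x\ge1$. For every $s$, the increments of $J_i$ after $s$ are independent of the collection formed by $U(s)$ and the increments after $s$ of $Z_i'$ and of all $Z_v$, $v\ne i$.
\end{itemize}
A \emph{record} with window $\Delta\ge0$ is the vector $X=(X_i)_{i\in O}$ given by
\[
X_i=U_i(0)+\xi_i\quad(\Delta=0),\qquad X_i=\frac1\Delta\int_{-\Delta}^0U_i(t)\,dt+\xi_i\quad(\Delta>0),
\]
where the errors satisfy $|\xi_i|\le1$ and are otherwise arbitrary.
\end{definition}

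The unit constants only fix the scales of time and measurement, and other finite constants reduce to them by rescaling. Condition (A1) covers positively weighted sums, maxima and norms of the parents, effects that begin above a threshold, and coefficients that vary at random between positive bounds. The drift may depend on the past. Bounded effects are unrestricted, so $\G$ describes the mechanism in the tail and need not describe it in the bulk. Apart from the private components $J_i$, the shocks may be arbitrarily dependent. We do not assume that $U$ is Markov or regularly varying.

\subsection{Tail exponents equal inverse distances}\label{sec:distance}

For distinct $i,j\in O$, define
\[
\pi_{ij}(u,\eps)=\PP(X_j\le\eps u\mid X_i>u),\qquad
\kappa=\begin{cases}1,&\Delta=0,\\1+\alpha,&\Delta>0.\end{cases}
\]

\begin{theorem}[Distance formula]\label{thm:distance}
For every integer $m\ge1$ there are constants $c,C>0$, depending only on $(m,\alpha,a,A,\Delta)$, with the following property. For every shock-driven system, all distinct $i,j\in O$, all $\eps\in(0,1)$ and all $u\ge C/\eps$, we have $cu^{-\alpha}\le\PP(X_i>u)\le Cu^{-\alpha}$, and
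\begin{itemize}
\item[(i)] $\pi_{ij}(u,\eps)\le C\beta^{-\kappa}\eps^{\kappa/m}$ if $d(i,j)=m$;
\item[(ii)] $\pi_{ij}(u,\eps)\ge c\,\eps^{\kappa/m}$ if $d(i,j)\ge m$;
\item[(iii)] $\pi_{ij}(u,\eps)\ge c$ if $d(i,j)=\infty$.
\end{itemize}
Consequently, with either an upper or a lower limit in $u$,
\[
\lim_{\eps\downarrow0}\ \lim_{u\to\infty}\frac{\log\pi_{ij}(u,\eps)}{\log\eps}=\frac{\kappa}{d(i,j)}.
\]
In particular, the bivariate tails of one record determine all directed distances between observed nodes, and hence $E_O$.
\end{theorem}

The idea of the proof is as follows. If $U_i$ has been large for a time $t$, then $U_j$ has reached at least a fraction of order $t^{d(i,j)}$ of its level. So $U_j$ can be small only if $U_i$ became large within the last $\eps^{1/d(i,j)}$ time units. Since $U_i$ cannot fall quickly, stationarity limits how often it can rise, whatever the cause of the rise. This is why hidden confounding does no harm. Private shocks supply the matching lower bound.

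Two consequences are immediate. First, errors with $\PP(|\xi_i|>x)=o(x^{-\alpha})$ leave the limit formula unchanged. Indeed, they exceed any fixed multiple of $u$ with probability $o(u^{-\alpha})$, and otherwise only change the thresholds by constant factors.

Second, the exponent can be read from ranks. The $(1-q)$-quantile of each $X_i$ is of order $q^{-1/\alpha}$. Given that $X_i$ exceeds this quantile, the probability that $X_j$ is below its $(1-yq)$-quantile is therefore of order $y^{-\kappa/\{\alpha d(i,j)\}}$, for large $y$ and small $yq$. If $E_O$ is nonempty, it consists of the pairs with the largest exponent, even when $\alpha$ and the marginal scales are unknown.

\subsection{Minimax graph learning}\label{sec:learning}

Given $n$ records, let $N_{ij}$ be the number of them with $X_i>u$ and $X_j\le\eps u$. For a cutoff $\theta>0$, set
\[
\widehat E=\{(i,j)\in O\times O:\ i\ne j,\ N_{ij}\le n\theta/2\}.
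\]
This takes $O(np^2)$ operations and involves no conditioning sets.

\begin{theorem}[Optimal sample size]\label{thm:minimax}
The constants below depend only on $(\alpha,a,A,\Delta)$.
\begin{itemize}
\item[(i)] One can choose $\eps\asymp\beta^2$, $u\asymp\beta^{-2}$ and $\theta\asymp\beta^{\kappa+2\alpha}$ such that, for every shock-driven system and $n$ independent records,
\[
\PP(\widehat E\ne E_O)\le p^2\exp(-c\,n\beta^{\kappa+2\alpha}).
\]
\item[(ii)] Suppose that $A\ge A_0(\alpha,a)$, $\beta\le\beta_0$, $p\ge16$ and $n\le c'\beta^{-\kappa-2\alpha}\log p$. Then every estimator of $E_O$ from $n$ independent records fails with probability at least $1/2$ for some shock-driven system. This remains true if the records come from one trajectory, at unit spacing when $\Delta=0$ or over consecutive windows when $\Delta>0$.
\end{itemize}
\end{theorem}

Thus the minimax sample size is of order $\beta^{-\kappa-2\alpha}\log p$, whatever the number of hidden nodes. By the last sentence of (ii), access to lagged observations at a fixed resolution does not improve this order.

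Consistency alone needs no knowledge of $\beta$, $a$ or $A$. For a fixed system and independent records, take $\eps_n\to0$, $\eps_nu_n\to\infty$ and $n\eps_n^\kappa u_n^{-\alpha}\to\infty$. All expected counts then diverge, so the empirical version of $\pi_{ij}(u_n,\eps_n)$ has vanishing relative error. Its logarithm divided by $\log\eps_n$ converges in probability to $\kappa/d(i,j)$.

\subsection{Inhibitory edges and hidden nodes}\label{sec:signed}

We now allow real-valued states and effects of either sign, and consider snapshots of
\begin{equation}\label{eq:sde}
dU(t)=f\{U(t)\}\,dt+dL(t).
\end{equation}
We assume that $f$ is Lipschitz and that $F(x)=\lim_{r\to\infty}f(rx)/r$ exists. The flow $\varphi_t$ of $\dot x=F(x)$ is assumed to satisfy $|\varphi_t(x)|\le C_0e^{-c_0t}|x|$ for some $C_0,c_0>0$. The process $L$ is a L\'evy process whose L\'evy measure is regularly varying, with index $\alpha$, limit $\nu$ and angular measure $H$. Finally, $U$ is a stationary solution, with $U(s)$ independent of the later increments of $L$. We write $c_i^\pm=H(\{\pm\ee_i\})$ for the rates of large private shocks at node $i$, where $\ee_i$ is the $i$th unit vector.

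The next proposition is an instance of the single-big-jump principle \citep[cf.][]{hult}. We prove it for completeness.

\begin{proposition}[Tail of the stationary law]\label{prop:tail}
The law of $U(0)$ is regularly varying with index $\alpha$ and limit $\Lambda=\int_0^\infty\nu\circ\varphi_t^{-1}\,dt$.
\end{proposition}

Let $\mu_{ij}(B)=\Lambda\{x:x_i>1,\ x_j/x_i\in B\}$. This measure depends only on the tail of the pair $(U_i(0),U_j(0))$.

\begin{theorem}[Signed distance formula]\label{thm:signed}
Let $\G$ be any directed graph. For Lebesgue-almost every stable matrix $M$ supported on $\G$, the following holds whenever $F(x)=Mx$, the measure $\nu$ is concentrated on the coordinate axes, $i\ne j$ and $c_i^+>0$. If $d(i,j)=\infty$, then $\mu_{ij}(\{0\})>0$. If $d(i,j)=m<\infty$, then $\mu_{ij}(\{0\})=0$, the number $\eta=(M^m)_{ji}/m!$ is nonzero, and
\[
\mu_{ij}((0,\eps])-\mu_{ij}([-\eps,0))\sim c_i^+\,\mathrm{sign}(\eta)\,(\eps/|\eta|)^{1/m},\qquad\eps\downarrow0.
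\]
\end{theorem}

All other nodes may be hidden. For $m=1$, the formula gives the sign of the direct effect $M_{ji}$ and the ratio $M_{ji}/c_i^+$. The new difficulty is that, after a shock elsewhere, $U_j$ can pass through zero while $U_i$ is large. We show that these passages are generically transversal, so that they cancel in the difference to first order.

\subsection{Upper and lower tails in nonlinear systems}\label{sec:twotail}

If all nodes are observed, neither linearity, genericity nor independence of the shocks is needed. For $\sigma\in\{+,-\}$, the vector $v_i^\sigma=(F_j(\sigma\ee_i))_{j\ne i}$ gives the rates at which the other nodes respond when $i$ alone is extreme in direction $\sigma$. Write $x_{-i}=(x_j)_{j\ne i}$ and
\[
\mu_i^\sigma(B)=\Lambda\{x:\sigma x_i>1,\ x_{-i}/|x_i|\in B\}.
\]

\begin{theorem}[Direct effects of both tails]\label{thm:twotail}
Let $F$ and $\nu$ be arbitrary as in Proposition~\ref{prop:tail}, and suppose that $c_i^\sigma>0$. If $v_i^\sigma=0$, then $\mu_i^\sigma(\{0\})>0$. Otherwise $\mu_i^\sigma(\{0\})=0$, and
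\[
\lim_{\eps\downarrow0}\frac1{\eps^2}\int_{|y|\le\eps}y\,\mu_i^\sigma(dy)=\frac{c_i^\sigma\,v_i^\sigma}{2|v_i^\sigma|^2}.
\]
Hence $\Lambda$ determines $v_i^\sigma/c_i^\sigma$.
\end{theorem}

For example, let $F_j(x)=\sum_i\{B^+_{ji}\max(x_i,0)+B^-_{ji}\max(-x_i,0)\}$, with all $c_i^\pm>0$. The theorem identifies the support and signs of the off-diagonal parts of $B^+$ and $B^-$, for every such system with an exponentially stable flow. It thus shows which tail of $i$ drives which tail of $j$. This answers, for dynamic models, the question on cross-directional effects raised by \citet{jiang}.

\section{Examples}\label{sec:examples}

\subsection{A chain that same-time separation tests miss}

Take the chain $1\to2\to3$, with $\alpha=2$, independent positive shocks of equal rates, and drift $(-x_1,\ x_1-x_2,\ x_2-x_3)$. The responses to unit shocks at the three nodes are $e^{-t}(1,t,t^2/2)$, $e^{-t}(0,1,t)$ and $e^{-t}(0,0,1)$. By Proposition~\ref{prop:tail}, the tail pairwise dependence matrix of a snapshot is proportional to
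\[
\begin{pmatrix}8&4&2\\4&12&7\\2&7&15\end{pmatrix}.
\]
Neither this matrix nor its inverse has a zero entry. Separation tests based on partial tail-correlation therefore return the complete undirected graph, even with unlimited data.

In contrast, given that $X_1$ is extreme, $(X_2/X_1,X_3/X_1)$ converges in law to $(T,T^2/2)$, where $T$ is exponential with rate two. The two ratios are at most $\eps$ with probabilities asymptotic to $2\eps$ and $2\sqrt{2\eps}$. These reveal the distances one and two, even if node $2$ is hidden in the second case.

\subsection{Private shocks cannot be dispensed with}

Let $\Lambda$ be the tail limit of any of our L\'evy-driven systems. The system with $F(x)=-x$ and $\nu=\alpha\Lambda$ has the same tail limit and no edges. Without a condition on the shocks such as (A3), same-time extremes cannot certify any edge.

\subsection{Shock rates cannot always be separated from effects}

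For $\delta\in(0,1)$, take positive shocks on the axes with $c_1^+=1-\delta$ and $c_2^+=\delta$, and
\[
M=-\frac1\alpha I+\begin{pmatrix}-(1-\delta)&\delta\\1-\delta&-\delta\end{pmatrix}.
\]
After a unit shock, $x_1+x_2=e^{-t/\alpha}$, and $z=x_1/(x_1+x_2)$ solves $\dot z=\delta-z$. The two responses cover $(\delta,1]$ and $[0,\delta)$, each with angular mass $c_k^+e^{-t}dt=|dz|$ in the $\ell_1$ norm. So $\Lambda$ does not depend on $\delta$, although $M_{21}/M_{12}$ does. The factor $c_i^\sigma$ in Theorem~\ref{thm:twotail} cannot be removed in general.

\section{Conclusion}\label{sec:conclusion}

In a system driven by heavy-tailed jumps, the extremes observed at a single time record how far recent shocks have travelled. For excitatory systems this determines all directed distances between observed nodes, despite feedback, hidden nodes and temporal averaging. A pairwise count recovers the edges at the optimal sample size.

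The results have limits. Condition (A1) excludes pure transport delays and mechanisms that need two parents to be large together. The sample size in Theorem~\ref{thm:minimax} is large when edges are weak, and we have not studied the procedure on simulated or real data. Theorems~\ref{thm:signed} and~\ref{thm:twotail} are population results. The first is generic, and the second requires all nodes to be observed. The case of nonlinear inhibitory mechanisms together with hidden nodes remains open.

\begin{thebibliography}{99}\small
\bibitem[Ax(1971)]{ax} Ax, J. (1971). On Schanuel's conjectures. \emph{Ann. Math.} 93, 252--268.
\bibitem[Bai et al.(2025)]{bai} Bai, S., Fang, F. and Wang, T. (2025). Structural causal models for extremes: an approach based on exponent measures. arXiv:2508.00223.
\bibitem[Bodik and Pasche(2024)]{bodik} Bodik, J. and Pasche, O. (2024). Granger causality in extremes. arXiv:2407.09632.
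\bibitem[B\"ucher and Krali(2026)]{buecher} B\"ucher, A. and Krali, M. (2026). Causal and conditional tail coefficients: asymptotics, inference and graph recovery. arXiv:2611.18225.
\bibitem[Buck and Kl\"uppelberg(2021)]{buck} Buck, J. and Kl\"uppelberg, C. (2021). Recursive max-linear models with propagating noise. \emph{Electron. J. Stat.} 15, 4770--4822.
\bibitem[Cooley and Thibaud(2019)]{cooley} Cooley, D. and Thibaud, E. (2019). Decompositions of dependence for high-dimensional extremes. \emph{Biometrika} 106, 587--604.
\bibitem[Dettling et al.(2023)]{dettling} Dettling, P., Homs, R., Am\'endola, C., Drton, M. and Hansen, N. R. (2023). Identifiability in continuous Lyapunov models. \emph{SIAM J. Matrix Anal. Appl.} 44, 1799--1821.
\bibitem[Engelke et al.(2025)]{engelke} Engelke, S., Gnecco, N. and R\"ottger, F. (2025). Extremes of structural causal models. arXiv:2503.06536.
\bibitem[Garcez Vicente and Salehkaleybar(2026)]{garcez} Garcez Vicente, A. L. and Salehkaleybar, S. (2026). Identifiability from stationary covariance in linear SDEs with reciprocal interactions and latent variables. arXiv:2610.31310.
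\bibitem[Gnecco et al.(2021)]{gnecco} Gnecco, N., Meinshausen, N., Peters, J. and Engelke, S. (2021). Causal discovery in heavy-tailed models. \emph{Ann. Statist.} 49, 1755--1778.
\bibitem[Gong et al.(2015)]{gong15} Gong, M., Zhang, K., Sch\"olkopf, B., Tao, D. and Geiger, P. (2015). Discovering temporal causal relations from subsampled data. \emph{Proc. ICML}.
\bibitem[Gong et al.(2017)]{gong17} Gong, M., Zhang, K., Sch\"olkopf, B., Glymour, C. and Tao, D. (2017). Causal discovery from temporally aggregated time series. \emph{Proc. UAI}.
\bibitem[Hult and Lindskog(2005)]{hult} Hult, H. and Lindskog, F. (2005). Extremal behavior of regularly varying stochastic processes. \emph{Stochastic Process. Appl.} 115, 249--274.
\bibitem[Jiang et al.(2025)]{jiang} Jiang, J., Richards, J., Huser, R. and Bolin, D. (2025). Separation-based causal discovery for extremes. arXiv:2505.08008.
\bibitem[Keller et al.(2016)]{keller} Keller, M., Lenz, D., M\"unch, F., Schmidt, M. and Telcs, A. (2016). Note on short time behavior of semigroups associated to selfadjoint operators. \emph{Bull. Lond. Math. Soc.} 48, 935--944.
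\bibitem[Krali(2026)]{krali} Krali, M. (2026). Causal discovery in heavy-tailed linear structural equation models via scalings. \emph{Scand. J. Stat.} 53, 291--334.
\bibitem[Recke and Hansen(2026)]{recke} Recke, C. O. and Hansen, N. R. (2026). Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.
\bibitem[Resnick(2007)]{resnick} Resnick, S. I. (2007). \emph{Heavy-Tail Phenomena}. Springer.
\bibitem[Routh(2026)]{routh} Routh, V. (2026). Rate-based causal discovery for heavy-tailed models. arXiv:2610.15051.
\bibitem[Routh and Bai(2026)]{routhbai} Routh, V. and Bai, S. (2026). Heavy tailed homogeneous structural causal models. arXiv:2604.04118.
\bibitem[Schwank and Drton(2026)]{schwank} Schwank, R. and Drton, M. (2026). Non-parametric recovery of causal diffusion mechanisms from steady-state observations. arXiv:2606.30467.
\bibitem[Steinerberger(2018)]{stein} Steinerberger, S. (2018). Varadhan asymptotics for the heat kernel on finite graphs. arXiv:1801.02183.
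\bibitem[Varando and Hansen(2020)]{varando} Varando, G. and Hansen, N. R. (2020). Graphical continuous Lyapunov models. \emph{Proc. UAI}.
\end{thebibliography}

\appendix
\section{Proofs}\label{sec:proofs}

The constants $c$ and $C$ may change from line to line.

\subsection{Proof of Theorem~\ref{thm:distance}}

Put $Y_v=U_v+1$. For $s\le t$ and $k\in\pa(v)$, the lower bound in (A1) gives
\begin{equation}\label{eq:lower}
Y_v(t)\ge e^{s-t}Y_v(s)+\beta\int_s^te^{r-t}U_k(r)\,dr+\int_{(s,t]}e^{r-t}\,dZ_v(r).
\end{equation}
The middle term is omitted if $v$ has no parent. We need two lemmas.

\begin{lemma}[Upcrossings]\label{lem:up}
For $\tau>0$ and $x\ge2$,
\[
\PP\{Y_v(-\tau)\le x,\ Y_v(0)\ge ex\}\le2^\alpha A\,\tau x^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $g(y)=\min[\max\{\log(y/x),0\},1]$ and $D=g\{Y_v(0)\}-g\{Y_v(-\tau)\}$. By stationarity, $\EE D=0$. By \eqref{eq:lower}, $\log Y_v(0)\ge\log Y_v(-\tau)-\tau$, so the negative part satisfies $D^-\le\tau\one\{Y_v(-\tau)>x\}$. On the event in the statement, $D=1$. Its probability is therefore at most $\EE D^+=\EE D^-\le\tau A(x/2)^{-\alpha}$.
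\end{proof}

\begin{lemma}[Propagation]\label{lem:path}
If $d(i,j)=m<\infty$ and $s\le t$, then
\[
U_j(t)+m+1\ge e^{s-t}\,\frac{\{\beta(t-s)\}^m}{m!}\,U_i(s).
\]
\end{lemma}

\begin{proof}
For $m=0$ this follows from \eqref{eq:lower}. For $m\ge1$, let $k$ precede $j$ on a shortest path, and insert the bound for $U_k$ in the middle term of \eqref{eq:lower}. This gives $U_j(t)+1\ge e^{s-t}\{\beta(t-s)\}^mU_i(s)/m!-\beta m$, and $\beta\le1$.
\end{proof}

Let $\mathcal A=\{X_i>u,\ X_j\le\eps u\}$. Put $\tau_0=1$ if $\Delta=0$, and $\tau_0=\min(1,\Delta)$ otherwise. Throughout, $\eps u$ exceeds a sufficiently large constant, and hence so does $u$.

\paragraph{Upper bounds.}
By \eqref{eq:lower}, $X_i\le\sup_{[-\Delta,0]}Y_i\le e^\Delta Y_i(0)$. So (A2) gives $\PP(X_i>u)\le Cu^{-\alpha}$.

Let $d(i,j)=m$. Put $C_1=e^2m!\,(m+3)$ and $K=8e^2C_1$, and define $\tau$ by $(\beta\tau)^m=K\eps$. We claim that
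\begin{equation}\label{eq:jointupper}
\PP(\mathcal A)\le C\tau^\kappa u^{-\alpha}.
\end{equation}
If $\tau>\tau_0$, this follows from the marginal bound. Otherwise, Lemma~\ref{lem:path} gives
\begin{equation}\label{eq:back}
U_i(s)\le\frac{e^2m!}{K\eps}\{U_j(t)+m+1\}\qquad\text{whenever }\tau\le t-s\le2\tau.
\end{equation}

Suppose that $\Delta=0$. On $\mathcal A$ we have $U_j(0)\le\eps u+1$, so \eqref{eq:back} gives $U_i(-2\tau)\le C_1u/K=u/(8e^2)$. Also $Y_i(0)>u$. Lemma~\ref{lem:up}, with $x=u/e$ and lag $2\tau$, yields \eqref{eq:jointupper}.

Suppose that $\Delta>0$. On $\mathcal A$,
\[
\int_{-\Delta}^0U_i\ge\frac{\Delta u}2,\qquad\int_{-\Delta}^0(U_j+m+1)\le(m+3)\Delta\eps u.
\]
Integrate \eqref{eq:back} over $s\in[-\Delta,-\tau]$ with $t=s+\tau$. Then integrate it over $t\in[-\tau,0]$ with $s=-2\tau$. We obtain
\[
\int_{-\Delta}^{-\tau}U_i\le\frac{\Delta u}{8e^2},\qquad\tau U_i(-2\tau)\le\frac{\Delta u}{8e^2}.
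\]
Hence $\int_{-\tau}^0U_i\ge\Delta u/4$, and \eqref{eq:lower} gives $Y_i(0)\ge\Delta u/(4e\tau)$. Put $x=\Delta u/(4e^2\tau)$, which is at least $2$. Then $Y_i(0)\ge ex$ and $Y_i(-2\tau)\le x/2+1\le x$. Lemma~\ref{lem:up} bounds $\PP(\mathcal A)$ by $C\tau x^{-\alpha}=C\tau^{1+\alpha}u^{-\alpha}$, which proves \eqref{eq:jointupper}.

\paragraph{Lower bounds.}
Let $T=2+\Delta$ and $0<\tau\le\tau_0$. Put $R=2e^2u$ if $\Delta=0$, and $R=2e^2\Delta u/\tau$ if $\Delta>0$. Call a jump of $J_i$ \emph{marked} if its time is in $(-2\tau,-\tau]$ and its size is in $[R,2R]$. Let $\mathcal M$ be the event that there is exactly one marked jump. The expected number of marked jumps lies in $[a\tau R^{-\alpha},A]$, so
\[
\PP(\mathcal M)\ge ae^{-A}\tau R^{-\alpha}=c\tau^\kappa u^{-\alpha}.
\]
On $\mathcal M$, \eqref{eq:lower} gives $Y_i\ge e^{-2}R$ throughout $[-\tau,0]$. In both cases it follows that $X_i\ge2u-2>u$. Taking $\tau=\tau_0$ shows that $\PP(X_i>u)\ge cu^{-\alpha}$.

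Let $Z^\circ$ be $Z$ with the marked jumps removed, and define
\[
B=e^{TW}\{U(-T)+Z^\circ(0)-Z^\circ(-T)+T\one\},
\]
where $\one$ is the vector of ones. By (A3) and the independence properties of a Poisson process, $B$ is independent of $\mathcal M$.

We bound $B_j$ uniformly in the graph. By \eqref{eq:lower}, $Z_k(0)-Z_k(-T)\le e^TY_k(0)$. By (A2), $\EE U_k(0)^\gamma\le1+A$. Subadditivity of $x\mapsto x^\gamma$ and induction give $\sum_k\{(W^n)_{jk}\}^\gamma\le1$ for all $n$. Hence
\[
\EE B_j^\gamma\le C\sum_{n\ge0}(T^n/n!)^\gamma\le C,
\]
and $\PP(B_j\le C_2)\ge1/2$ for a constant $C_2$.

On $\mathcal M$, let $r$ be the time of the marked jump. The upper bound in (A1) and Gronwall's inequality for the nonnegative matrix $W$ give
\[
U_j(t)\le B_j+2R\,(e^{(t-r)W})_{ji}\one\{t\ge r\},\qquad-T\le t\le0.
\]
If $d(i,j)\ge m$, then $(e^{(t-r)W})_{ji}\le\sum_{n\ge m}(2\tau)^n/n!\le C\tau^m$. The last term in the display is present for a time at most $2\tau$. So for either type of record,
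\[
X_j\le C_2+1+C_3\tau^mu\qquad\text{on }\mathcal M\cap\{B_j\le C_2\}.
\]
Choose $\tau=\min[\tau_0,\{\eps/(2C_3)\}^{1/m}]$ and require $\eps u\ge2(C_2+1)$. Then $\mathcal A$ holds on this event, and $\PP(\mathcal A)\ge c\eps^{\kappa/m}u^{-\alpha}$. If $d(i,j)=\infty$, the term involving $C_3$ is absent, and we take $\tau=\tau_0$.

Dividing the bounds on $\PP(\mathcal A)$ by those on $\PP(X_i>u)$ proves (i)--(iii). \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

\paragraph{Part (i).}
Apply Theorem~\ref{thm:distance} with $m=1$ and $m=2$. There are constants $c_*,C_*$ such that, for $u=C_*/\eps$, the probability $\PP(X_i>u,X_j\le\eps u)$ is at most $C_*(\eps/\beta)^\kappa u^{-\alpha}$ on edges, and at least $\theta:=c_*\eps^{\kappa/2}u^{-\alpha}$ on non-edges. Take
\[
\eps=\beta^2\min[1/2,\{c_*/(4C_*)\}^{2/\kappa}].
\]
Then the first bound is at most $\theta/4$, and $\theta\asymp\beta^{\kappa+2\alpha}$. By Chernoff's inequalities, each ordered pair is misclassified with probability at most $e^{-n\theta/12}$. A union bound completes the proof.

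\paragraph{Part (ii): two systems.}
We use observed nodes $i,j$ and a hidden node $h$. System~0 has the edges $i\to h\to j$, and system~1 has the edge $i\to j$ as well. Let $J_i,J_j$ be independent compound Poisson processes with jumps of size at least one and $\Pi((x,\infty))=ax^{-\alpha}/(1-2^{-\alpha})$ for $x\ge1$. Let $S$ and $N$ be the total size and the number of their jumps in a time interval of length $\ell\le1$. Since $S>x$ requires a jump larger than $x/N$,
\begin{equation}\label{eq:cp}
\PP(S>x)\le x^{-\alpha}\EE N^{1+\alpha}\le C\ell x^{-\alpha}.
\end{equation}

Put $w=2^{-1/\gamma}$. Fix a $C^1$ function $\chi$ on $[0,\infty)$ with $\chi(s)=2s$ on $[0,1/2]$, $\chi=0$ on $[1,\infty)$ and $\int\chi=0$. Set
\[
C_\chi=\sup(|\chi|+|\chi'|),\qquad t_0=2e(1+C_\chi)\beta/w^2,\qquad\psi(t)=\beta t_0\chi(t/t_0).
\]
Choose $\beta_0$ so that $\beta\le w$, $C_\chi\beta\le w/e$ and $t_0<\tau_0$. In system $\iota\in\{0,1\}$, let
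\[
U_v(t)=\int_{(-\infty,t]}g_v(t-s)\,dJ_i(s)+\one\{v=j\}\int_{(-\infty,t]}e^{s-t}\,dJ_j(s),
\]
where $g_i(t)=e^{-t}$, $g_h(t)=wte^{-t}$ and $g_j(t)=w^2t^2e^{-t}/2+\iota\psi(t)$.

In system~0 the drifts are $-U_i$, $wU_i-U_h$ and $wU_h-U_j$, so (A1) holds. In system~1, the drift of $j$ is $-U_j(t)+\int\rho(t-s)\,dJ_i(s)$, where
\[
\rho(t)=g_j'(t)+g_j(t)=w^2te^{-t}+\beta\chi'(t/t_0)+\beta t_0\chi(t/t_0).
\]
We claim that $\beta\max(g_i,g_h)\le\rho\le w(g_i+g_h)$. The upper bound follows from $C_\chi\beta\le w/e$ and $t_0\le1$. For the lower bound, note that $g_i,g_h\le1$ and consider three ranges. On $[0,t_0/2]$ we have $\rho\ge2\beta$. On $[t_0/2,t_0]$ we have $\rho\ge w^2t_0/(2e)-C_\chi\beta=\beta$. For $t\ge t_0$ we have $\rho=w^2te^{-t}$, with $w^2t\ge\beta$ and $w\ge\beta$.

The claim gives $g_j\ge0$. Since $2w^\gamma=1$, it also gives (A1) for system~1. All the kernels are bounded by $Ce^{-t/2}$, uniformly in $\beta$. Splitting time into unit intervals and applying \eqref{eq:cp} at the levels $cxe^{l/4}$, $l\ge0$, gives (A2) for $A\ge A_0(\alpha,a)$. Condition (A3) holds by construction.

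\paragraph{Part (ii): coupling.}
Drive both systems by the same shocks. Their error-free records agree at $i$. At $j$, the record of system~1 minus that of system~0 is
\[
D=\int\psi(-s)\,dJ_i(s)\quad(\Delta=0),\qquad
D=\frac1\Delta\int\{\Psi(-s)-\Psi(-\Delta-s)\}\,dJ_i(s)\quad(\Delta>0).
\]
Here $\Psi(t)=\int_0^t\psi$, and both $\psi$ and $\Psi$ are taken to be zero at negative arguments. They vanish outside $[0,t_0]$, and $|\psi|\le C\beta^2$, $|\Psi|\le C\beta^3$.

Give system~0 the error $\xi_j=D\one\{|D|\le1\}$, and set all other errors to zero. The two records then coincide, unless one of at most two intervals of length $t_0$ carries jumps of total size above $c\beta^{-2}$ (for $\Delta=0$) or $c\beta^{-3}$ (for $\Delta>0$). By \eqref{eq:cp}, each interval does so with probability at most $\delta:=C\beta^{\kappa+2\alpha}$. Decrease $\beta_0$ so that $\delta\le1/2$.

Under each sampling scheme in the theorem, $n$ records involve at most $2n$ distinct intervals, and their contents are independent. So the two samples coincide with probability at least $(1-\delta)^{2n}\ge e^{-4n\delta}$. This is at least $p^{-1/2}$ if $n\le(\log p)/(8\delta)$.

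Finally, take $\lfloor p/2\rfloor$ independent three-node components, with one more isolated node if $p$ is odd. Choose each component to be system~0 or system~1 by a fair coin. The Bayes error for each component is at least $p^{-1/2}/2$, and the posterior factorizes. Any estimator is therefore correct with average probability at most $\exp\{-\lfloor p/2\rfloor/(2\sqrt p)\}$, which is below $1/2$ for $p\ge16$. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}

Since $f$ is Lipschitz, $F$ is Lipschitz and positively homogeneous, and $|f(x)-F(x)|=o(|x|)$ as $|x|\to\infty$. Fix $T$, and let $L^*=\sup_{-T\le t\le0}|L(t)-L(-T)|$. Gronwall's inequality gives
\begin{equation}\label{eq:contract}
|U(0)|\le2C_0e^{-c_0T}|U(-T)|+C_T(1+L^*).
\end{equation}
On $[-T,0]$, split $L$ into its jumps of norm above one and a remainder, whose supremum has all moments. Let $N$ be the number of these jumps and $S$ the sum of their norms. As in \eqref{eq:cp}, $\PP(L^*>u)=O(u^{-\alpha})$. If no jump exceeds $\delta u$, then $S>2\delta u$ requires two jumps above $\delta u/N$, which has probability $O(u^{-2\alpha})$. Thus, for fixed $\delta>0$,
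\begin{equation}\label{eq:nobig}
\PP(L^*>3\delta u,\ \text{no jump exceeds }\delta u)=o(u^{-\alpha}).
\end{equation}

First choose $T$ with $2C_0e^{-c_0T}\le1/2$ and iterate \eqref{eq:contract}. By stationarity, $|U(0)|\le C_T\sum_{l\ge0}2^{-l}(1+L_l^*)$, where the $L_l^*$ are copies of $L^*$. A union bound gives $\PP\{|U(0)|>u\}\le Cu^{-\alpha}$.

Now let $g$ be bounded and Lipschitz, and zero near the origin. Fix any $T$, and then a sufficiently small $\delta$. We split $u^\alpha\EE g\{U(0)/u\}$ according to the number of jumps above $\delta u$ in $[-T,0]$. The case of two or more jumps contributes $o(1)$. By \eqref{eq:contract}, \eqref{eq:nobig} and the tail bound just proved, the case of no jump contributes at most $Ce^{-\alpha c_0T}+o(1)$ in absolute value, with $C$ independent of $T$.

Suppose that there is exactly one such jump, with value $z$ at time $-t$. Both $U(-T)$ and the rest of $L$ are independent of it and are $o_\PP(u)$. Gronwall's inequality gives $U(0)/u=\varphi_t(z/u)+o_\PP(1)$. The contribution therefore converges to $\int_0^T\int g\{\varphi_t(z)\}\,\nu(dz)\,dt$, since the integrand vanishes for $|z|\le\delta$. Letting $T\to\infty$ completes the proof. \qed

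\medskip
By homogeneity of the flow, Proposition~\ref{prop:tail} implies that for every cone $Q$,
\begin{equation}\label{eq:polar}
\Lambda\{x\in Q:x_i>1\}=\int H(dz)\int_0^\infty\max\{\varphi_t(z)_i,0\}^\alpha\,\one\{\varphi_t(z)\in Q\}\,dt.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:signed}}

\begin{lemma}[Generic responses]\label{lem:generic}
Almost every matrix $M$ supported on $\G$ has the following properties.
\begin{itemize}
\item[(G1)] $(M^{d(k,v)})_{vk}\ne0$ whenever $d(k,v)<\infty$.
\item[(G2)] The eigenvalues are simple, and two of them have the same real part only if they are conjugate.
\item[(G3)] If $r$ is a right eigenvector, $k\to v$ and $r_k\ne0$, then $r_v\ne0$.
\item[(G4)] If $d(k,j)<\infty$, then $t\mapsto(e^{tM})_{jk}$ has only simple zeros in $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity in (G1) is a nonzero polynomial in $M$. The map from $M$ to its characteristic polynomial has rank $|V|$ at diagonal matrices with distinct entries, and hence almost everywhere. Preimages of null sets under this map are therefore null, which gives (G2).

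For (G3), suppose that $r_v=0$. Then $r_{-v}$ is an eigenvector of the matrix obtained by deleting row and column $v$. For almost every such submatrix there are finitely many eigenlines. For each eigenline with $r_k\ne0$, the equation $\sum_{l\ne v}M_{vl}r_l=0$ is a nontrivial linear condition on row $v$, because $M_{vk}$ is a free parameter. Fubini's theorem gives (G3).

For (G4), we use a functional transcendence argument of the kind developed by \citet{ax}, in an elementary form. Work on a ball of matrices on which the eigenvalues $\lambda_l$ are simple and analytic. There
\[
h(t,M):=(e^{tM})_{jk}=\sum_{l\in I}a_l(M)e^{\lambda_l(M)t},
\]
where $I$ is nonempty and the $a_l$, $l\in I$, are nonzero algebraic functions of $M$. At a zero of finite order $q\ge2$ in $t$, the equation $\partial_t^{q-1}h=0$ defines locally an analytic graph $t=\theta(M)>0$. Countably many such graphs, with connected domains, cover all these zeros. On each graph, the equations $h=\partial_th=0$ hold either on a null set or identically. It suffices to exclude the second possibility.

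Suppose that they hold identically. Differentiating $h(\theta(M),M)=0$ shows that $\nabla_Mh=0$ on the graph. Let $\mathbb K$ be the field of algebraic functions on the domain of $\theta$. By the rank statement above, the differentials $d\lambda_l$ are linearly independent over $\mathbb K$. So there are $\mathbb K$-linear combinations $D_s$ of the partial derivatives with $D_s\lambda_l=\one\{s=l\}$. Applying them to $h$ gives
\[
\sum_{l\in I}\big(D_sa_l+\theta a_l\one\{s=l\}\big)e^{\lambda_l\theta}=0,\qquad s\in I.
\]
The determinant of this system must vanish. It is a polynomial in $\theta$ over $\mathbb K$, with leading coefficient $\prod_la_l\ne0$. Hence $\theta\in\mathbb K$.

We recall the classical fact that exponentials $e^{y_l}$, with $y_l\in\mathbb K$ and no difference $y_l-y_{l'}$ constant, are linearly independent over $\mathbb K$. To see it, divide a shortest relation by its first term and differentiate. The new relation is shorter, so each normalized term is constant. Then $e^y\in\mathbb K$ for some nonconstant $y\in\mathbb K$. This is impossible: on a generic line, $y$ has a pole on its Riemann surface, at which $e^y$ has an essential singularity.

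Partition $I$ by declaring $l$ and $l'$ equivalent when $(\lambda_l-\lambda_{l'})\theta$ is constant. By the fact just recalled, $\sum a_le^{\lambda_l\theta}$ and $\sum\lambda_la_le^{\lambda_l\theta}$ both vanish over each class. A class with one or two members would force $a_l=0$, since the eigenvalues are distinct. A class with three members would give a nontrivial constant linear relation among the $d\lambda_l$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $M$ be stable and satisfy (G1)--(G4). By \eqref{eq:polar}, $\mu_{ij}$ is a finite sum over sources $(k,\sigma)$. With $h(t)=\sigma e^{tM}\ee_k$, the source $(k,\sigma)$ contributes to $\mu_{ij}(B)$ the amount
\[
c_k^\sigma\int_{\{t:\,h_i(t)>0\}}h_i(t)^\alpha\,\one\{h_j(t)/h_i(t)\in B\}\,dt.
\]
If $d(i,j)=\infty$, the source $(i,+)$ has $h_j\equiv0$ and gives an atom at zero.

Let $d(i,j)=m<\infty$. Only sources with $d(k,i)<\infty$ contribute, and these have $d(k,j)\le d(k,i)+m$. By (G1), $h_j$ is then a nonzero analytic function, so there is no atom at zero. We compute each source's contribution to $\mu_{ij}((0,\eps])-\mu_{ij}([-\eps,0))$ over three ranges of time.

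\emph{Short times.} On a small interval $(0,t_1]$ with $t_1\le1$, we have $|h_i|\le Ct^{d(k,i)}$ and $|h_j|\ge ct^{d(k,i)+m}$. So $|h_j|\le\eps h_i$ forces $t\le C\eps^{1/m}$. If $k\ne i$, then $h_i=O(t)$, and the contribution is $O(\eps^{(1+\alpha)/m})$. The source $(i,-)$ has $h_i<0$ on this interval and contributes nothing. For $(i,+)$, we have $h_i\to1$ and $h_j/h_i\sim\eta t^m$ as $t\downarrow0$. Its contribution is asymptotic to $c_i^+\mathrm{sign}(\eta)(\eps/|\eta|)^{1/m}$.

\emph{Intermediate times.} Fix $T>t_1$ with $h_j(T)\ne0$. By (G4), $h_j$ has finitely many zeros in $[t_1,T]$, all simple. Near a zero with $h_i>0$, the sets $\{0<h_j\le\eps h_i\}$ and $\{0<-h_j\le\eps h_i\}$ both have length $\eps h_i/|h_j'|+o(\eps)$, where $h_i$ and $h_j'$ are evaluated at the zero. Their contributions cancel up to $o(\eps)$. A zero with $h_i\le0$ contributes $o(\eps)$.

\emph{Long times.} Expand $h$ in eigenvectors. By (G3), applied along a path from $i$ to $j$, every eigenvalue that occurs in $h_i$ also occurs in $h_j$. Let $\varrho<0$ be the largest real part occurring in $h_j$. Then $|h_i|\le Ce^{\varrho t}$. By (G2), as $t\to\infty$,
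\[
e^{-\varrho t}h_j(t)=b\cos(\omega t+\vartheta)+o(1),\qquad b\ne0,
\]
and this expansion may be differentiated once. Here either $\omega>0$ or $\omega=\vartheta=0$. So for large $T$ and small $\eps$, the set $\{|h_j|\le\eps h_i\}$ has length at most $C\eps$ in each unit interval beyond $T$. Its total contribution is at most $C\eps e^{\alpha\varrho T}$ in absolute value.

Letting $\eps\downarrow0$ and then $T\to\infty$ shows that all times after $t_1$ contribute $o(\eps)$, which is $o(\eps^{1/m})$. The theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twotail}}

Changing the sign of coordinate $i$ if necessary, we may take $\sigma=+$. Write $v=v_i^+$. Along a trajectory $x(t)=\varphi_t(z)$ with $x_i>0$, homogeneity shows that $y=x_{-i}/x_i$ satisfies
\[
\dot y=G(y):=F_{-i}(1,y)-yF_i(1,y),\qquad\frac{d}{dt}\log x_i=F_i(1,y).
\]
Here $(1,y)$ is the point with $i$th coordinate one and remaining coordinates $y$. The map $G$ is locally Lipschitz, and $G(0)=v$. If $v=0$, the trajectory from $\ee_i$ has $y\equiv0$, so \eqref{eq:polar} gives an atom at zero.

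Suppose that $v\ne0$. Choose $\rho>0$ such that $|G(y)-v|\le|v|/2$ for $|y|\le2\rho$, and put $s_0=\rho/(2|v|)$. A trajectory that visits $\{x_i>0,|y|\le\rho\}$ stays in $\{x_i>0,|y|\le2\rho\}$ for the next $s_0$ time units. During that time $v^\top y$ increases at rate at least $|v|^2/2$. So for $\eps\le\rho$, it spends a time at most $4\eps/|v|$ in $\{x_i>0,|y|\le\eps\}$ during any interval of length $s_0$. Its visits to $y=0$ are at least $s_0$ apart, and therefore $\mu_i^+(\{0\})=0$.

By \eqref{eq:polar}, the quantity in the theorem is $\int I_\eps(z)\,H(dz)$, where
\[
I_\eps(z)=\frac1{\eps^2}\int_0^\infty x_i(t)^\alpha\,y(t)\,\one\{x_i(t)>0,\ |y(t)|\le\eps\}\,dt.
\]
The occupation bound and $|x(t)|\le C_0e^{-c_0t}$ show that times beyond $T$ contribute at most $Ce^{-\alpha c_0T}$, uniformly in $\eps\le\rho$ and $|z|=1$. In particular, $I_\eps$ is uniformly bounded.

Fix $z$, and a time $T>0$ that is not a visit to $y=0$. The direction $x(t)/|x(t)|$ is continuous. So for small $\eps$, only neighbourhoods of the finitely many visits in $[0,T]$ contribute to the integral over $[0,T]$. Near a visit at time $t_*$, we have $y(t)=v(t-t_*)+o(|t-t_*|)$. If $t_*>0$, the contribution is
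\[
x_i(t_*)^\alpha\,\eps^{-2}\int_{-\eps/|v|}^{\eps/|v|}vs\,ds+o(1)=o(1).
\]
A visit at $t_*=0$ occurs only for $z=\ee_i$, and contributes
\[
\eps^{-2}\int_0^{\eps/|v|}vs\,ds+o(1)=\frac{v}{2|v|^2}+o(1).
\]
Thus $I_\eps(z)\to\one\{z=\ee_i\}\,v/(2|v|^2)$, and dominated convergence gives the stated limit. If that limit is denoted by $\ell$, then $v/c_i^+=\ell/(2|\ell|^2)$. \qed

\end{document}
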